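\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\el}{\mathfrak l}
\newcommand{\be}{\mathfrak b}
\newcommand{\ut}{\mathfrak u}
\newcommand{\te}{\mathfrak t}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bbk}{\Bbbk}
\newcommand{\eF}{{}^{e\!}F}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\hot}{\operatorname{ht}}
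\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1.5ex

\title{Nilpotent pencils and the invariants of parabolic contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Throughout, $\g$ is the Lie algebra of a connected semisimple group $G$ of rank $l$, and $\p=\el\oplus\n$ is a Levi decomposition of the Lie algebra of a parabolic subgroup $P$. The opposite parabolic subalgebra is $\p_-=\el\oplus\n_-$. Declaring the $\p$-module $\g/\p\simeq\n_-$ to be an abelian ideal, one obtains the \emph{parabolic contraction} $\q=\p\ltimes\n_-^a$, with group $Q=P\ltimes\exp(\n_-^a)$. The Borel case is due to Feigin \cite{Fe}, and its invariants were found in \cite{PY12}. General parabolic contractions were introduced by Panyushev and Yakimova \cite{PY}.

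By Richardson's theorem \cite{Ri}, there is an $e\in\n$ whose $P$-orbit is dense in $\n$. Such a \emph{Richardson element} satisfies $[\p,e]=\n$ and $\g_e\subset\p$. A homogeneous $F\in\cS(\g)^G$ has a highest component $F^\bullet\in\cS(\q)^Q$ and an initial component $\eF\in\cS(\g_e)^{G_e}$. Let $F_1,\dots,F_l$ be basic invariants of $\g$. The main theorem of Panyushev and Yakimova \cite[Theorem~3.7]{PY} says that the $F_i^\bullet$ are algebraically independent exactly when the $\eF_i$ are. It says further that $\cS(\q)^Q$ is then algebraic over $\bbk[F_1^\bullet,\dots,F_l^\bullet]$, embeds in $\cS(\g_e)^{P_e}$, and is generated by the $F_i^\bullet$ if the $\eF_i$ generate $\cS(\g_e)^{P_e}$. The purpose of this note is to give a short and self-contained proof of this theorem (Theorem~\ref{thm:main}).

The difficult ingredient in \cite{PY} is the equality $\ind\g_e=l$, known as Elashvili's conjecture. All three conclusions are derived from it there, and it is quoted from Charbonnel and Moreau \cite{CM}. Their article combines Bolsinov's completeness criterion \cite{Bo} with the theory of induced orbits, and treats the rigid orbits, which are not needed in \cite{PY}, case by case. Earlier, the conjecture had been proved for the classical algebras \cite{Y06} and checked by computer for the exceptional ones \cite{dG}. See \cite[Section~2]{PY19} for an account of this history.

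Our proof differs in two respects. First, we view $F^\bullet$ and $\eF$ as one and the same Taylor coefficient (Section~\ref{s1}). Everything except the algebraicity then follows from the formula for the coadjoint action, with no reference to the index. Second, we prove $\ind\g_e=l$ directly, for all nilpotent $e$ at once (Section~\ref{s2}). The key fact is that pencils of nilpotent elements form an isotropic subvariety in a product of three orbits. The reason is that a regular function on $\bbk^2\setminus\{0\}$, homogeneous of degree one, is linear. Besides Richardson's theorem, we use only the Bruhat decomposition, the Kirillov form, and textbook properties of regular elements.

Both halves of Section~\ref{s2} have precedents. The isotropy statement is an elementary version, for $\mathbb P^1$ with three marked points, of the isotropy of the global nilpotent cone, which goes back to Laumon \cite{La}. We borrow the method of Ginzburg \cite{Gi}, extended to parahoric bundles in \cite{BKV}. Baraglia and Kamgarpour \cite{BK} used that extension to find the orders of vanishing of the classical invariants along $\n$. The dimension of the variety of all nilpotent pencils was computed in \cite{CM09} by motivic integration. The linear algebra that turns a dimension bound into a value of the index is Bolsinov's. We have not seen these ideas combined into a proof of Elashvili's conjecture.

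In \cite{PY}, the main theorem is used to show that $\cS(\q)^Q$ is polynomial for all $\p$ in types $\mathbf A$ and $\mathbf C$, for certain ``admissible'' $\p$ in type $\mathbf B$, and for minimal $\p$ in every type. That step depends on the description of $\cS(\g_e)^{\g_e}$ in \cite{PPY}, on the classification of Richardson orbits, and on the structure of subregular centralisers. In Sections~\ref{s4} and~\ref{s5}, we recover these applications without those results, by computing the differentials of the $F_i^\bullet$ at a single point. The computation covers \emph{all} parabolic subalgebras in type $\mathbf B$.

\medskip\noindent
{\sl Main notation.}\nopagebreak

-- The Killing form $\varkappa$ identifies $\g^*$ with $\g$ and $\cS(\g)$ with $\bbk[\g]$. The gradient of $F\in\bbk[\g]$ is $\nabla F:\g\to\g$. If $F$ is invariant, then $\nabla F(x)$ lies in the centraliser $\g_x=[\g,x]^\perp$.

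-- \emph{Basic invariants} are free homogeneous generators $F_1,\dots,F_l$ of $\cS(\g)^G$. Their common zeros are the nilpotent elements.

-- $\nu$ is the number of positive roots, so that $\dim\g=2\nu+l$.

-- The \emph{index} $\ind\mathfrak a$ of a Lie algebra $\mathfrak a$ is the least dimension of a stabiliser of a point of $\mathfrak a^*$.

\section{Highest components as Taylor coefficients}\label{s1}
\noindent
In this section, $F\in\cS(\g)^G$ is nonzero and homogeneous. Given a nilpotent $e\in\g$, let $m$ be the order of vanishing of $F$ at $e$, and define $\eF\ne0$ by
\[
 F(e+ty)=t^m\cdot\eF(y)+O(t^{m+1}),\qquad y\in\g .
\]

\begin{lm}[cf.\ {\cite[Proposition~0.1]{PPY}}]\label{lm:initial}
The polynomial $\eF$ is invariant under $G_e$ and under translations by $[\g,e]$. Thus it belongs to $\bbk[\g/[\g,e]]^{G_e}=\cS(\g_e)^{G_e}$.
\end{lm}
\begin{proof}
Invariance under $G_e$ is clear. For $\eta\in\g$, apply $F$ to the identity
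\[
 \exp(t\operatorname{ad}\eta)(e+ty)=e+t\bigl(y+[\eta,e]+O(t)\bigr)
\]
and compare the coefficients of $t^m$.
\end{proof}

Hence $\eF$ can be computed by letting $y$ run over any subspace that maps onto $\g/[\g,e]$. For an $\mathfrak{sl}_2$-triple $\{e,h,f\}$, the subspaces $\g_f$ and $f^\perp$ give the definitions used in \cite{PPY} and \cite{PY}, respectively.

We have $\q^*=\n\oplus\g/\n$. We write its points as pairs $(x,y)$, where $x\in\n$, and $y\in\g$ is taken modulo $\n$. The group $P$ acts on both entries, and
\begin{equation}\label{eq:coad}
 \exp(\eta)\cdot(x,y)=(x,\,y+[\eta,x]),\qquad \eta\in\g/\p .
\end{equation}
The \emph{highest component} $F^\bullet$ is the part of $F\in\cS(\p\oplus\n_-)$ of the largest degree in $\n_-$. Since $\n_-$ is dual to $\n$ and $\p$ is dual to $\p_-\simeq\g/\n$, this is the lowest nonzero coefficient in $t$ of $F(x+ty)$, regarded as a function of $(x,y)\in\n\times\p_-$.

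\begin{prop}[cf.\ {\cite[Proposition~3.6]{PY}}]\label{prop:taylor}
Let $e\in\n$ be a Richardson element. Then $F^\bullet\in\cS(\q)^Q$ and
\begin{equation}\label{eq:taylor}
 F(x+ty)=t^mF^\bullet(x,y)+O(t^{m+1})\qquad\text{for all } x\in\n,\ y\in\g .
\end{equation}
In particular, $F^\bullet(e,y)=\eF(y)$ and $\deg_\p F^\bullet=m$.
\end{prop}
\begin{proof}
The order of $F$ is $m$ at every point of the dense subset $P{\cdot}e\subset\n$. Hence $F(x+ty)=t^mH(x,y)+O(t^{m+1})$ for a nonzero $P$-invariant polynomial $H$ on $\n\times\g$. For $x\in P{\cdot}e$, Lemma~\ref{lm:initial} shows that $H(x,y)$ is unchanged when $y$ is translated by $[\eta,x]$ with $\eta\in\g$, and so also by an element of $\n=[\p,x]$. By density, both properties hold for all $x\in\n$. Thus $H$ is a nonzero $Q$-invariant function on $\q^*$. In particular, it is nonzero on $\n\times\p_-$, whence $H=F^\bullet$.
\end{proof}

\section{Nilpotent pencils and the index of a centraliser}\label{s2}
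\noindent
In this section, $e$ is an arbitrary nilpotent element, $\cO=G{\cdot}e$, and $\dim\cO=2r$. Fix a Borel subgroup $B$ such that the nilradical $\ut$ of $\Lie B$ contains $e$. Recall that the regular nilpotent orbit $\cO_{\rm reg}$ has dimension $2\nu$, is open in the nilpotent cone, and meets $\ut$. Each of its elements lies in a unique Borel subalgebra.

Every nilpotent orbit carries an invariant $1$-form $\theta$, given by $\theta_x([\eta,x])=\varkappa(x,\eta)$. It is well defined because $x\in[\g,x]$. Up to sign, $d\theta$ is the Kirillov symplectic form.

Let $\cB$ be the variety of Borel subalgebras. If $x$ lies in the nilradical of $\be\in\cB$, then $\varkappa(x,\cdot)$ defines a linear form $\langle x,\cdot\rangle$ on $T_\be\cB=\g/\be$.

\begin{lm}\label{lm:form}
Let $S$ be a smooth irreducible variety. Let $x:S\to\cO$ and $b:S\to\cB$ be morphisms such that $x(s)\in b(s)$ for all $s$. Then $x^*\theta=\langle x,db\rangle$.
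\end{lm}
\begin{proof}
In characteristic zero, an equality of forms can be checked after pulling back to a smooth irreducible variety that dominates $S$. So we may assume that $x(s)=g(s){\cdot}e$ for a morphism $g:S\to G$. As $B$ has finitely many orbits in $\cB$, we may also assume that all the points $g(s)^{-1}{\cdot}b(s)$ lie in one $B$-orbit.

Take $\zeta\in T_sS$. After translating $x$, $b$, and $g$ by a fixed element of $G$, we have $g(s)=1$. Put $\eta=dg(\zeta)$. Then $dx(\zeta)=[\eta,e]$, and $db(\zeta)$ is the class of $\eta+\eta'$ for some $\eta'\in\Lie B$. Since $\varkappa(e,\eta')=0$, both forms take the value $\varkappa(e,\eta)$ on $\zeta$.
\end{proof}

\begin{prop}\label{prop:pencils}
The variety
\[
 Z=\{(x,y)\in\cO\times\g\mid \bbk x+\bbk y\text{ consists of nilpotent elements, and } y,\,x+y\in\cO_{\rm reg}\}
\]
has dimension at most $r+2\nu$.
\end{prop}
\begin{proof}
Let $S$ be a smooth dense open subset of an irreducible component of $Z$. For $s=(x,y)\in S$, let $b(s,[\lambda:\mu])$ be the Borel subalgebra containing $\lambda x+\mu y$, whenever this element is regular. This is a rational map from the smooth variety $S\times\mathbb P^1$ to the projective variety $\cB$. Its indeterminacy locus has codimension at least $2$, and so does not dominate $S$. After shrinking $S$, the map $b$ is therefore a morphism. By continuity, $\lambda x+\mu y$ always lies in the nilradical of $b(s,[\lambda:\mu])$.

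Fix $s=(x,y)$ and $\zeta\in T_sS$, and let $\partial_\zeta b$ be the derivative of $b$ along $\zeta$. The function
\[
 (\lambda,\mu)\longmapsto\bigl\langle\lambda x+\mu y,\ \partial_\zeta b(s,[\lambda:\mu])\bigr\rangle
\]
is regular on $\bbk^2\setminus\{0\}$ and homogeneous of degree one. Hence it is linear, and its values at $(1,0)$ and $(0,1)$ add up to its value at $(1,1)$. By Lemma~\ref{lm:form}, applied to $\cO$ and to $\cO_{\rm reg}$, this means that
\[
 x^*\theta+y^*\theta-(x+y)^*\theta=0\quad\text{on } S .
\]
Differentiating, we see that $(x,y)\mapsto(x,y,x+y)$ embeds $S$ as an isotropic subvariety of $\cO\times\cO_{\rm reg}\times\cO_{\rm reg}$, equipped with the symplectic form $d\theta\oplus d\theta\oplus(-d\theta)$. Thus $\dim S\le\frac12(2r+4\nu)$.
\end{proof}

\begin{thm}\label{thm:index}
For every nilpotent $e\in\g$, we have $\ind\g_e=l$.
\end{thm}
\begin{proof}
1) Let $\Phi$ be the morphism that sends $y\in\g$ to the list of all coefficients of the polynomials $F_i(e+ty)\in\bbk[t]$. The set $Z_e=\{y\mid(e,y)\in Z\}$ is open in $\Phi^{-1}(0)$. It is nonempty, since it contains a generic element of $\ut$. The projection $Z\to\cO$ is $G$-equivariant, so Proposition~\ref{prop:pencils} gives $\dim Z_e\le 2\nu-r$. By the theorem on the dimension of fibres, the image of $\Phi$ has dimension at least $\dim\g-(2\nu-r)=l+r$.

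Fix a generic $y\in\g$. Then $d_y\Phi$ has rank at least $l+r$, and the vectors $\nabla F_i(y)$ form a basis of $\g_y$. Put
\[
 V=\operatorname{span}\{\nabla F_i(e+ty)\mid 1\le i\le l,\ t\in\bbk\}.
\]
This is also the span of the coefficients of the polynomials $\nabla F_i(e+ty)\in\g[t]$, so any infinite set of values of $t$ gives the same space. The leading coefficients show that $\g_y\subset V$. Finally, $\ker d_y\Phi=V^\perp$, whence $\dim V\ge l+r$.

2) The rest is linear algebra, as in \cite{Bo}. The relations $[e+ty,\nabla F_i(e+ty)]=0$ for $t\ne0$ show that $[e,V]=[y,V]$. Consequently,
\[
 \dim(V\cap\g_e)=\dim(V\cap\g_y)=l .
\]
If $u\in\g_{e+ty}$ and $u'\in\g_{e+t'y}$ with $t\ne t'$, then $[u,u']$ is orthogonal to both $e+ty$ and $e+t'y$, hence to $e$. So $V$ is isotropic for the form $\omega(u,u')=\varkappa([e,u],u')$. This form is nondegenerate on the $2r$-dimensional space $\g/\g_e$, where the image of $V$ has dimension $\dim V-l\ge r$. Therefore the $\omega$-orthogonal complement of $V$ is $V+\g_e$.

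The stabiliser of the linear form $\varkappa(y,\cdot)\in\g_e^*$ is
\[
 \mathfrak s=\{z\in\g_e\mid [y,z]\in[e,\g]\}.
\]
It contains $V\cap\g_e$, because $[y,V]=[e,V]$. Conversely, let $z\in\g_e$ and $[y,z]=[e,w]$. Then
\[
 \omega(w,V)=\varkappa([y,z],V)=\varkappa(z,[y,V])=\varkappa(z,[e,V])=0,
\]
so $w\in V+\g_e$. Hence $[y,z]\in[e,V]=[y,V]$, and $z\in V+\g_y=V$. Thus the stabiliser of a generic point of $\g_e^*$ is $V\cap\g_e$, which has dimension $l$.
\end{proof}

\section{Invariants of the coadjoint representation}\label{s3}
\noindent
From now on, $e\in\n$ is a Richardson element. We first complete the proof of the main theorem and then prepare for its applications.

\subsection{The main theorem}
For $H\in\cS(\q)^Q$, define $\psi(H)\in\bbk[\g/\n]=\cS(\p)$ by $\psi(H)(y)=H(e,y)$. The following statement contains Theorems~3.1 and~3.7 of \cite{PY}, where the inclusion in (ii) is obtained only under the independence hypothesis.

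\begin{thm}\label{thm:main}
Let $\q$ be any parabolic contraction of $\g$, and let $F_1,\dots,F_l$ be any basic invariants. The polynomials $F_1^\bullet,\dots,F_l^\bullet$ are algebraically independent if and only if $\eF_1,\dots,\eF_l$ are. Furthermore:
\begin{itemize}
\item[\sf(i)] $\ind\q=l$, and if the $F_i^\bullet$ are algebraically independent, then $\cS(\q)^Q$ is algebraic over $\bbk[F_1^\bullet,\dots,F_l^\bullet]$;
\item[\sf(ii)] $\psi$ embeds $\cS(\q)^Q$ in $\cS(\g_e)^{P_e}$, and $\psi(F_i^\bullet)=\eF_i$;
\item[\sf(iii)] if the $\eF_i$ freely generate $\cS(\g_e)^{P_e}$, which then equals $\cS(\g_e)^{G_e}$, then the $F_i^\bullet$ freely generate $\cS(\q)^Q$.
\end{itemize}
\end{thm}
\begin{proof}
The $Q$-orbits through the points $(e,y)$ fill the dense open set $P{\cdot}e\times\g/\n$, so $\psi$ is injective. The function $\psi(H)$ is $P_e$-invariant, and by \eqref{eq:coad} it factors through $\g/[\g,e]=\g_e^*$. Together with Proposition~\ref{prop:taylor}, this proves (ii). The assertion on algebraic independence and (iii) follow at once from (ii).

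For (i), let $\bar y\in\g_e^*$ be the image of $y$. The orbit $Q{\cdot}(e,y)$ projects onto $P{\cdot}e$, and by \eqref{eq:coad} its fibre over $e$ is the full preimage of $P_e{\cdot}\bar y$ in $\g/\n$. So its codimension in $\q^*$ equals that of $P_e{\cdot}\bar y$ in $\g_e^*$. Since $\Lie P_e=\g_e$, Theorem~\ref{thm:index} gives $\ind\q=\ind\g_e=l$. The differentials of invariants annihilate the tangent spaces to orbits, so any $l+1$ elements of $\cS(\q)^Q$ are algebraically dependent.
\end{proof}

\subsection{A one-point test for polynomiality}
The following test replaces the hypothesis of (iii). It is in the spirit of Kostant's section \cite{Ko} and of the adapted pairs of \cite{JS}.

\begin{prop}\label{prop:test}
Suppose that $F_1^\bullet,\dots,F_l^\bullet$ vanish at a point $v\in\q^*$ and have linearly independent differentials there. Then
\begin{itemize}
\item[\sf(i)] they freely generate $\cS(\q)^Q$;
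\item[\sf(ii)] $\sum_i\deg_{\n_-}F_i^\bullet=\dim\n$, and they satisfy the \emph{Kostant equality}: their differentials at $z\in\q^*$ are linearly independent if and only if $\dim\q_z=l$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Include the $F_i^\bullet$ in a system of formal coordinates at $v$. Let $H\in\cS(\q)^Q$ be homogeneous. Theorem~\ref{thm:main}(i) gives $dH\wedge dF_1^\bullet\wedge\dots\wedge dF_l^\bullet=0$, so the expansion of $H$ is a power series in the $F_i^\bullet$ alone. Applying the Euler derivation of $\bbk[\q^*]$, we see that a monomial $\prod_i(F_i^\bullet)^{k_i}$ can occur only if $\sum_i k_i\deg F_i=\deg H$. The series is therefore a polynomial.

(ii) This is Yakimova's argument \cite[Theorem~3.8]{Y14}. Let $\pi_\g$ and $\pi_\q$ be the Poisson tensors on $\g^*=\n\oplus\p_-=\q^*$, and let $\Omega$ be a suitably normalised constant volume form. Kostant's regularity criterion for $\g$ can be written as $dF_1\wedge\dots\wedge dF_l=\iota(\pi_\g^{\wedge\nu})\Omega$, where $\iota$ is the interior product; see \cite[Section~2]{Y14}. Pull this identity back by
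\[
 C_t(x+y)=x+ty\qquad(x\in\n,\ y\in\p_-).
\]
Then $\Omega$ becomes $t^{\dim\p}\Omega$, and $\pi_\g$ becomes $t^{-1}(\pi_\q+O(t))$. With $m_i=\deg_\p F_i^\bullet$, we get
\[
 t^{\sum m_i}\bigl(dF_1^\bullet\wedge\dots\wedge dF_l^\bullet+O(t)\bigr)
 =t^{\dim\p-\nu}\bigl(\iota(\pi_\q^{\wedge\nu})\Omega+O(t)\bigr).
\]
Both leading terms are nonzero, the second because $\ind\q=l$. So they coincide, which gives the Kostant equality and $\sum m_i=\dim\p-\nu$. Subtracting this from $\sum\deg F_i=\nu+l$ gives $\dim\n$.
\end{proof}

We shall take for $v$ a regular nilpotent element of $\g=\n\oplus\p_-=\q^*$. Fix a Cartan subalgebra $\te\subset\el$, with root system $\Delta$ and root vectors $e_\beta$. Let $X=\operatorname{Hom}(\BZ\Delta,\BZ)$ be the coweight lattice. Choose $\xi_0\in X\otimes\mathbb R$ on which the roots of $\el$ vanish and the roots of $\n$ take values in $(0,1)$.

\begin{df}
A point $\xi\in\xi_0+X$ is \emph{small} if no root vanishes at $\xi$, and $\gamma(\xi)\le1$ for all simple roots $\gamma$ of the positive system $\{\beta\in\Delta\mid\beta(\xi)>0\}$. In this case, we put $v_\xi=\sum_\gamma e_\gamma$, the sum being over these simple roots.
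\end{df}

Let $F\in\cS(\g)^G$ be homogeneous of degree $d\ge2$. The cocharacter defined by the height function scales $v_\xi$. Hence $\nabla F(v_\xi)=\sum_\beta a_\beta e_\beta$, where $\beta$ runs over the roots of height $d-1$ in the positive system of $\xi$.

\begin{lm}\label{lm:delete}
Let $\xi$ be small, $v=v_\xi$, and $m=\deg_\p F^\bullet$. Then
\[
 F^\bullet(v)=0\qquad\text{and}\qquad \nabla F^\bullet(v)=\sum_{\beta(\xi)<m}a_\beta e_\beta .
\]
\end{lm}
\begin{proof}
For $\beta\in\Delta\cup\{0\}$, the map $C_t$ multiplies the weight space $\g^\beta$ by $t^{\varepsilon(\beta)}$, where $\varepsilon(\beta)$ is the integer with $0<\beta(\xi_0)+\varepsilon(\beta)\le1$. Regard $\tau=\xi-\xi_0$ as a cocharacter of the adjoint group. As $\xi$ is small, $\gamma(\tau)=\varepsilon(\gamma)$ for the simple roots $\gamma$, that is, $C_tv=\tau(t){\cdot}v$. For $z\in\g^{-\beta}$ and $c\in\bbk$, the invariance of $F$ under $\tau(t)$ now gives
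\[
 t^mF^\bullet(v+cz)+O(t^{m+1})=F\bigl(C_t(v+cz)\bigr)=F(v+ct^kz),
\]
where $k=\varepsilon(-\beta)+\beta(\tau)=\lfloor\beta(\xi)\rfloor+1$. Setting $c=0$ and using $F(v)=0$, we get $F^\bullet(v)=0$. The terms linear in $c$ give
\[
 t^m\,d_vF^\bullet(z)+O(t^{m+1})=t^k\,d_vF(z).
\]
If $k>m$, that is, if $\beta(\xi)\ge m$, then $d_vF^\bullet(z)=0$. If $k=m$, the two differentials agree on $z$. If $k<m$, both vanish on $z$.
\end{proof}

\section{Contractions of classical Lie algebras}\label{s4}
\noindent
In this section, $\g\subset\mathfrak{gl}_n$ is $\mathfrak{sl}_{l+1}$, $\mathfrak{so}_{2l+1}$, or $\mathfrak{sp}_{2l}$, and $\te$ is diagonal. We index the basic invariants by their degrees. Namely, $F_d(x)$ is the coefficient of $\lambda^{n-d}$ in $\det(\lambda-x)$, where $2\le d\le n$, and $d$ is even in types $\mathbf B$ and $\mathbf C$. The next theorem contains Theorems~4.1 and~4.2 of \cite{PY}.

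\begin{thm}\label{thm:ABC}
For every parabolic contraction $\q$ of $\mathfrak{sl}_{l+1}$, $\mathfrak{so}_{2l+1}$, or $\mathfrak{sp}_{2l}$, the $F_d^\bullet$ are free generators of $\cS(\q)^Q$. They satisfy the Kostant equality, and $\sum_d\deg_{\n_-}F_d^\bullet=\dim\n$.
\end{thm}
\begin{proof}
View $X\otimes\mathbb R$ as a space of real diagonal matrices, modulo scalars in type $\mathbf A$. After rescaling, $\xi_0=\operatorname{diag}(a_1,\dots,a_n)$ with all $|a_i|<1/4$. Let $n_a$ be the multiplicity of the entry $a$. The $(i,j)$ entry of a matrix in $\n$ vanishes unless $a_i>a_j$.

1) \emph{A bound on $m=\deg_\p F_d^\bullet$.} A term of $F_d(x+ty)$ corresponds to a permutation $\sigma$ of a set $I$ of $d$ indices, with each arrow $i\to\sigma(i)$ assigned to $x$ or to $y$. By \eqref{eq:taylor}, there is a nonzero term with $x\in\n$ and exactly $m$ arrows assigned to $y$. Along the other $d-m$ arrows, $a_i$ strictly decreases. These arrows therefore split $I$ into $m$ paths, each containing a given value $a$ at most once. Hence
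\begin{equation}\label{eq:count}
 d\le\sum_a\min(n_a,m).
\end{equation}

2) \emph{A small point.} Put $J_k=[-k/2,k/2)$, and let $c=1/2$ in type $\mathbf C$ and $c=0$ otherwise. Form $\xi$ from $\xi_0$ by replacing, for each $a$, the $n_a$ entries equal to $a$ with the $n_a$ elements of
\[
 R_a=(a+c+\BZ)\cap J_{n_a}.
\]
In types $\mathbf B$ and $\mathbf C$, the endpoints of $J_{n_a}$ are not in $a+c+\BZ$. For $a=0$, this is because $n_0$ is odd in type $\mathbf B$ and even in type $\mathbf C$. So $R_{-a}=-R_a$ in these types, and we can and do give opposite entries to opposite weights. In all three types, $\xi\in\xi_0+X$.

The sets $R_a$ are disjoint. Renumber the basis so that the entries of $\xi$ are $\xi_1>\dots>\xi_n$. The values of the simple roots are then the differences $\xi_i-\xi_{i+1}$. Each $R_a$ is a progression with step $1$ that meets $J_1$, so these differences are at most $1$. Thus $\xi$ is small. The nonzero entries of $v=v_\xi$ are exactly those in the positions $(i,i+1)$.

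3) \emph{The differentials.} Since $v$ is nilpotent, $d_vF_d(z)=-\operatorname{tr}(v^{d-1}z)$. Also $v^{d-1}\in\g$, so $\nabla F_d(v)$ is a nonzero multiple of $v^{d-1}$. All its entries in the positions $(i,i+d-1)$ are nonzero. The interval $J_m$ contains $\sum_a\min(n_a,m)$ entries of $\xi$. By \eqref{eq:count}, there is thus an $i$ with $\xi_i-\xi_{i+d-1}<m$, and Lemma~\ref{lm:delete} gives $\nabla F_d^\bullet(v)\ne0$. For different $d$, these vectors involve roots of different heights, so they are linearly independent. Now apply Proposition~\ref{prop:test}.
\end{proof}

\begin{ex}
Let $\g=\mathfrak{so}_7$ and $\el=\mathfrak{gl}_2\oplus\mathfrak{so}_3$, a case that is not admissible in the sense of \cite{PY}. Here $\xi_0=(a,a,0,0,0,-a,-a)$ with $0<a<1/4$, and the entries of $\xi$ are $1,\,1-a,\,a,\,0,\,-a,\,a-1,\,-1$. By \eqref{eq:count} and the equality $\dim\n=7$, the free generators of $\cS(\q)^Q$ have bi-degrees $(1,1)$, $(2,2)$, $(2,4)$ with respect to $(\p,\n_-)$.
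\end{ex}

\begin{rmk}
The bound \eqref{eq:count} is proved in \cite{BK} by a similar count. In type $\mathbf A$, the point $v$ is a relative of the companion matrices of that paper, which asks for their analogues in other types. Starting from the results of \cite{PY}, Phommady \cite{Ph} constructed retractions of $\cS(\q)$ onto $\cS(\q)^Q$ in type $\mathbf A$ and for some $\p$ in type $\mathbf C$.
\end{rmk}

\section{Contractions by minimal parabolic subalgebras}\label{s5}
\noindent
Now let $\g$ be any simple Lie algebra of rank $l\ge2$, and suppose that $\el$ has just two roots $\pm\alpha$. Then $\alpha$ and the roots of $\n$ form a positive system $\Delta^+$, whose base $\Pi$ contains $\alpha$. Let $\delta$ be the highest root. Number the basic invariants so that $F_l$ is the unique one of the largest degree, which is $\hot\delta+1$.

\begin{lm}\label{lm:chain}
There is a small point $\xi$ such that $\beta(\xi)<2$ for all $\beta\in\Delta$, and the roots with $\beta(\xi)\ge1$ have pairwise distinct heights in the positive system of $\xi$.
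\end{lm}
\begin{proof}
Apart from $\xi\in\xi_0+X$, the required properties are preserved by the Weyl group $W$. So it suffices to find a point with these other properties in the $(W\ltimes X)$-orbit of $\xi_0$. We regard affine roots as functions on $X\otimes\mathbb R$, the simple ones being $\alpha_0=1-\delta$ and the elements of $\Pi$. All positive affine roots other than $\alpha$ are positive at $\xi_0$.

Suppose that $\g$ is of type $\mathbf C_l$ and $\alpha$ is long. Some element of $W\ltimes X$ permutes the simple affine roots and exchanges $\alpha$ with $\alpha_0$. At the image of $\xi_0$, the root $\delta$ equals $1$ and the other positive roots lie in $(0,1)$, as required.

In every other case, root lengths do not increase along a shortest path $\alpha_0=\gamma_0,\gamma_1,\dots,\gamma_k=\alpha$ in the extended Dynkin diagram. Let $s_i$ be the reflection in $\gamma_i$, and put $w=s_0\cdots s_{k-1}$ and $\xi=w\xi_0$. A positive affine root is $\le0$ at $\xi$ exactly when $w^{-1}$ takes it to a negative root or to $\alpha$. These roots are
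\[
 s_0\cdots s_{i-1}(\gamma_i)=\gamma_0+\dots+\gamma_i=1-\beta_i,
 \qquad \beta_i=\delta-\gamma_1-\dots-\gamma_i\in\Delta^+,\quad 0\le i\le k,
\]
and the last of them vanishes at $\xi$. Hence $0<\beta(\xi)<2$ for all $\beta\in\Delta^+$, and $\beta(\xi)\ge1$ only for the $\beta_i$. Their heights strictly decrease, so only $\beta_k$ can be simple, and $\beta_k(\xi)=1$.
\end{proof}

For long $\alpha$, such chains of roots are familiar from the theory of abelian ideals \cite{Pa}. We can now recover Theorem~5.6 of \cite{PY}.

\begin{thm}\label{thm:min}
Let $\p$ be a minimal parabolic subalgebra as above. For any basic invariants $F_1,\dots,F_l$, the $F_i^\bullet$ are free generators of $\cS(\q)^Q$ and satisfy the Kostant equality.
\end{thm}
\begin{proof}
Put $m_i=\deg_\p F_i^\bullet$. All $m_i\ge1$, since the $F_i$ vanish on $\n$. Moreover, $m_l\ge2$. Indeed, $\nabla F_l:\n\to\g$ is a torus-equivariant homogeneous map of degree $\hot\delta$. If it were nonzero, a sum of $\hot\delta$ roots of $\n$ would be a root. The summands would then be simple and the sum would be $\delta$. This is impossible, because $\alpha$ occurs in $\delta$ and is not a root of $\n$.

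Take $\xi$ from Lemma~\ref{lm:chain}, put $v=v_\xi$, and use the positive system of $\xi$. Since $v$ is regular, the vectors $\nabla F_i(v)$ are linearly independent \cite[Theorem~9]{Ko}. By Proposition~\ref{prop:test} and Lemma~\ref{lm:delete}, it suffices to prove the same for the $\nabla F_i^\bullet(v)$, and we may consider one degree $d$ at a time. In the top degree, $\nabla F_l^\bullet(v)=\nabla F_l(v)$, because $\beta(\xi)<2\le m_l$ for all $\beta$.

Let $d\le\hot\delta$, and suppose that $\sum c_i\nabla F_i^\bullet(v)=0$ is a nontrivial relation with all $\deg F_i=d$. By Lemma~\ref{lm:delete}, the nonzero vector $\sum c_i\nabla F_i(v)\in\g_v$ involves only roots of height $d-1$ with $\beta(\xi)\ge1$. It is therefore a multiple of a single $e_\beta$. But a root vector commuting with $v$ commutes with every simple root vector, so $\beta$ is the highest root. This contradicts $d-1<\hot\delta$.
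\end{proof}

\end{document}
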